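\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{Short proofs of the edge bounds for graph trusses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a $k$-truss, any two adjacent vertices have at least $k$ common neighbors. Burkhardt, Faber \& Harris (2020) found nearly-tight bounds on the minimum number of edges in a connected $k$-truss, and in a critical $k$-truss, on $n$ vertices.

We give short, self-contained proofs of both results. For connected trusses, the lower bound comes from counting degrees outside a breadth-first search tree. For critical trusses, one construction handles all values of $n$ and $k$, with no induction and no surface embeddings.
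\end{abstract}

\section{Introduction}
Members of a close-knit community tend to have many acquaintances in common. Cohen \cite{cohen} introduced trusses as a way to detect such communities in a network. We follow the conventions of \cite{bfh}: a \emph{$k$-truss} is a non-empty graph without isolated vertices, each of whose edges lies in $k$ or more triangles. It is \emph{critical} if no proper subgraph is a $k$-truss.

How sparse can these graphs be? Write $M_{n,k}$ and $M^*_{n,k}$ for the fewest edges in an $n$-vertex $k$-truss which is connected or critical, respectively. Determining $M_{n,1}$ was a problem of Erd\H{o}s, solved by Callan and generalized by Catlin et al.\ \cite{catlin}; see \cite{zhan} for this history. For general $k$, the main combinatorial theorem of Burkhardt, Faber \& Harris \cite[Theorem 1.1]{bfh} estimates both quantities. Chakraborti et al.\ \cite{cmmm} later sharpened the upper bound on $M_{n,k}$ and found $M_{n,2}$ exactly.

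\subsection{Our contributions and overview}
We give a new proof of the theorem of Burkhardt, Faber \& Harris. The statement below is its precise form \cite[Theorems 2.5 and 3.8]{bfh}, with explicit error terms in place of the unspecified terms of order $k^2$.

\begin{theorem}
\label{main}
\begin{enumerate}
\item[(a)] If $k \geq 1$ and $n \geq k+2$, then
$$
(n-1)(1+k/2) \leq M_{n,k} \leq n(1+k/2) + k^2.
$$
The lower bound is attained whenever $n \equiv 1 \pmod{k+1}$.
\item[(b)] If $k \geq 2$ and $n \geq k+4$, then a critical $k$-truss on $n$ vertices exists, and
$$
n(1+k/2) \leq M^*_{n,k} \leq (n-2)(k/2 + 5/2 - 1/k) + \tbinom{k-1}{2}.
$$
\end{enumerate}
\end{theorem}

Section~\ref{sec:connected} proves part (a). The idea is that, after deleting the edges of a breadth-first search tree, every vertex except the root still has degree at least $k$.

Section~\ref{sec:critical} proves part (b). We build a sparse $k$-truss on $n$ vertices which contains no $k$-truss on fewer vertices. Any minimal $k$-truss inside it is then the critical graph we need.

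The summary of these bounds in \cite{bfh} writes the error terms as $\Theta(k^2)$ and $\Theta(n+k^2)$. Appendix~\ref{app}, which is not needed for Theorem~\ref{main}, explains in what sense the term $k^2$ is tight. We do not discuss the algorithms of \cite{bfh}.

\subsection{The proofs in the context of earlier work}
The lower bound on $M_{n,k}$ in \cite{bfh} also counts the edges outside a spanning tree. Since the tree there is arbitrary, the proof has to classify the triangles and the non-tree edges, define a charging map by three rules, and use three propositions to show that no edge is charged more than twice. Choosing a breadth-first tree removes all of these steps.

The same bound can also be obtained from electrical network theory. By Rayleigh monotonicity, an edge in $t$ triangles has effective resistance at most $2/(t+2)$; this connection between triangles and resistance underlies the sampling schemes of \cite{le, st}. By Foster's theorem \cite{foster}, the effective resistances of the edges of a connected graph sum to $n-1$. That derivation is brief once these two theorems are granted, whereas ours needs only the degree-sum formula.

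The only earlier proof we know of the upper bound on $M^*_{n,k}$ is the one in \cite{bfh}, which has three regimes. For $k=2$ it uses a bipyramid. For $n \leq 2k$ it uses induction on $k$, adding one vertex or two non-adjacent vertices along with a minimal set of new edges. Otherwise, it builds a toroidal graph with prescribed face lengths, places a clique in each face, and checks criticality in four stages.

Our construction borrows from all three. For $k=2$ it is the bipyramid. When $n = rk+2$, it is the graph obtained by placing the cliques in the faces of a plane $K_{2,r}$. What is new is a single family covering every $n$ and $k$, for which it suffices to examine the neighborhood of one vertex. The easy parts of the theorem, namely the upper bound in (a) and the lower bound in (b), are argued as in \cite{bfh}; we include them for completeness.

\subsection{Notation}
Graphs are finite and simple, with $n$ vertices and $m$ edges. We write $N(v)$ for the set of neighbors of a vertex $v$, and we put $d(v) = |N(v)|$ and $N^+(v) = N(v) \cup \{v\}$. A $t$-clique is a set of $t$ pairwise adjacent vertices; we allow $t=0$.

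\section{Edge counts for the connected $k$-truss}
\label{sec:connected}
For the upper bound of Theorem~\ref{main}(a), write $n-1 = r(k+1)+j$ with $r \geq 1$ and $0 \leq j \leq k$. Take $r$ disjoint cliques, one of size $k+1+j$ and the rest of size $k+1$, and add a vertex adjacent to all the others. Every edge lies in a $(k+2)$-clique, so this is a connected $k$-truss on $n$ vertices. Its edge count is
$$
(n-1) + \frac{k(n-1) + j(k+1+j)}{2}.
$$
This equals $(n-1)(1+k/2)$ when $j=0$, and it is always at most $n(1+k/2)+k^2$.

The next proposition completes the proof of Theorem~\ref{main}(a).

\begin{proposition}
A connected $k$-truss has $m \geq (n-1)(1+k/2)$.
\end{proposition}
\begin{proof}
Let $T$ be a breadth-first spanning tree, so that the depth of each vertex is its distance from the root in the graph. Consider a non-root vertex $v$ with parent $p$, and let $w$ be a common neighbor of $v$ and $p$. Then $w$ is not the parent of $v$. It is not a child of $v$ either, because
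$$
\text{depth}(w) \leq \text{depth}(p)+1 = \text{depth}(v).
$$
So the edge $(v,w)$ is not in $T$. There are at least $k$ choices of $w$, and hence each of the $n-1$ non-root vertices meets at least $k$ edges outside $T$. This gives at least $k(n-1)/2$ edges in addition to the $n-1$ edges of $T$.
\end{proof}

\section{Edge counts for the critical $k$-truss}
\label{sec:critical}
Throughout this section, $k \geq 2$ and $n \geq k+4$. We need one elementary fact about degrees, which is also noted in \cite{bfh}.

\begin{observation}
\label{degree}
Every vertex $v$ of a $k$-truss has $d(v) \geq k+1$. If equality holds, then $N^+(v)$ is a clique.
\end{observation}
\begin{proof}
The set $N(v)$ is non-empty, and each of its members is adjacent to at least $k$ other members.
\end{proof}

We next describe the construction. Write $n-2 = rk+j$ with $r \geq 1$ and $0 \leq j < k$. If $r=1$ then $j \geq 2$, so in all cases $2r+j \geq 4$.
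\begin{enumerate}
\item Take a cycle $C$ of length $2r+j$. Partition its edges into $r$ \emph{arcs}, each made of two or more consecutive edges. (If $r=1$, the only arc is $C$ itself.)
\item For each arc, add a clique of $k-2$ new vertices, and join them to every vertex of the arc, including its ends. Call the resulting graph $H$.
\item Add two non-adjacent vertices $x,y$, and join both to every vertex of $H$. Call the resulting graph $G$.
\end{enumerate}
For an edge $e$ of $C$, let $Q(e)$ be the $(k-2)$-clique added for the arc containing $e$.

\begin{proposition}
\label{count}
The graph $G$ is a $k$-truss with $n$ vertices and at most $(n-2)(k/2+5/2-1/k) + \binom{k-1}{2}$ edges.
\end{proposition}
\begin{proof}
Each edge $e=(u,v)$ of $C$ gives a $k$-clique $Q(e) \cup \{u,v\}$ in $H$. Every edge of $H$ lies in one of these cliques. It therefore has at least $k-2$ triangles in $H$, and two more through $x$ and $y$. Every vertex of $H$ lies in at least two distinct such cliques, so it has at least $k$ neighbors in $H$. Hence the edges joining it to $x$ and $y$ also have at least $k$ triangles each.

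There are $(2r+j) + r(k-2) + 2 = n$ vertices. An arc with $t$ edges has at most $t+1$ vertices, so the vertex counts of the arcs sum to at most $3r+j$. Adding up the edges from the three steps gives
\begin{align*}
m &\leq (2r+j) + r\tbinom{k-2}{2} + (k-2)(3r+j) + 2(rk+j) \\
&= r \cdot \frac{k^2+5k-2}{2} + j(k+1) \\
&= (n-2)(k/2+5/2-1/k) + \tfrac{j}{k}\tbinom{k-1}{2}. \qedhere
\end{align*}
\end{proof}

\begin{observation}
\label{local}
Let $e=(u,v)$ and $f=(v,w)$ be the two edges of $C$ at a vertex $v$, and put $A = Q(e) \cup \{u\}$ and $B = Q(f) \cup \{w\}$. Then in $G$ we have $N(v) = A \cup B \cup \{x,y\}$, and no edge joins $A \setminus B$ to $B \setminus A$.
\end{observation}
\begin{proof}
The formula for $N(v)$ holds by construction. Since $C$ has length at least four, $u$ and $w$ are non-adjacent, which is all we need if $e$ and $f$ lie in the same arc. If they lie in different arcs, then no edge joins $Q(e)$ to $Q(f)$. Moreover, the arc of $e$ ends at $v$ and has at least two edges, so it contains both edges of $C$ at $u$. Thus $u$ has no neighbor in $Q(f)$. Likewise, $w$ has none in $Q(e)$.
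\end{proof}

\begin{proposition}
\label{span}
Every $k$-truss $G' \subseteq G$ contains all $n$ vertices of $G$.
\end{proposition}
\begin{proof}
First, $G'$ contains a vertex of $C$. Indeed, it contains a vertex of $H$, as $x$ and $y$ are non-adjacent. If that vertex is not on $C$, then it has only $k-1$ neighbors outside $C$, so by Observation~\ref{degree} one of its neighbors in $G'$ is on $C$.

Now let $v$ be any vertex of $C$ in $G'$, let $N'$ be its neighborhood in $G'$, and let $A,B$ be as in Observation~\ref{local}. The set $A \cup \{x,y\}$ has $k+1$ vertices and is not a clique, so by Observation~\ref{degree} it cannot contain $N'$. Hence $N'$ contains some $z \in B \setminus A$. By Observation~\ref{local}, all common neighbors of $v$ and $z$ lie in the $k$-element set $(B \setminus \{z\}) \cup \{x,y\}$. The edge $(v,z)$ needs $k$ triangles in $G'$, so $B \cup \{x,y\} \subseteq N'$. By symmetry $A \subseteq N'$ as well.

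Thus, whenever $G'$ contains a vertex of $C$, it contains all the neighbors of that vertex in $G$. Going around the cycle, we see that $G'$ contains every vertex of $C$ and all of their neighbors. This accounts for every vertex of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Among the $k$-trusses contained in $G$, choose one with the fewest edges. It is critical, it has $n$ vertices by Proposition~\ref{span}, and it satisfies the upper bound by Proposition~\ref{count}.

For the lower bound, a critical $k$-truss on $n > k+2$ vertices contains no $(k+2)$-clique, since that would be a smaller $k$-truss. By Observation~\ref{degree} all its degrees are at least $k+2$, and so $m \geq n(1+k/2)$.
\end{proof}

\appendix
\section{The quadratic error term}
\label{app}
The term $k^2$ in Theorem~\ref{main} cannot be matched by a lower bound for every $n$. The constructions above have no such term when $j=0$, and \cite{bfh} likewise proves it only as an upper estimate. It does have the right order for the worst $n$, in both parts of the theorem, as the following shows.

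\begin{observation}
A $k$-truss on $n = \lceil 3k/2 \rceil + 1$ vertices has $m \geq nk/2 + k^2/16$.
\end{observation}
\begin{proof}
This is clear if all degrees are at least $5k/4$. Otherwise, take a vertex $v$ with $k+1 \leq d(v) < 5k/4$, and let $U$ be the set of vertices outside $N^+(v)$. Then $k/4 \leq |U| \leq k/2$. So each vertex of $U$ has at least $k/2$ neighbors in $N(v)$, and at least $k^2/8$ edges join $N(v)$ to $U$. Apart from these edges, each vertex of $N(v)$ has at least $k$ neighbors within $N(v)$. All other vertices have degree at least $k$. Summing degrees gives $2m \geq nk + k^2/8$.
\end{proof}

\end{document}
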